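\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\gr}[1]{\mathsf{#1}}
\newcommand{\GrGp}{\mathsf{GrGp}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\inv}{^{-1}}

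\title{Orbits and pullbacks\\in the category of pointed graphs of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Delgado, Linton, Lopez de Gamiz Zearra, Roy and Weil: any two morphisms of connected pointed graphs of groups with a common target $\AA$ have a pullback, namely their pointed $\AA$-product. We read the double cosets that make up the $\AA$-product as orbits, and its groups as stabilisers. An equivalence witnessing that a square commutes then becomes a compatible family of fixed points. A lift exists because these points can be moved to the orbit representatives, and it is unique because such a family is determined by its value at the basepoint. No paths, fundamental groups or trees are needed. Without basepoints, the same argument classifies all lifts.
\end{abstract}

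\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The theory of Serre and Bass \cite{ser80,bas93} records an action of a group on a tree in a \emph{graph of groups}, whose vertices and edges are the orbits of the action and whose groups are stabilisers. Subgroups can then be studied through morphisms of graphs of groups, in the way that subgroups of free groups are studied through maps of graphs.

\medskip

For free groups, Stallings \cite{sta83} showed that the intersection of two subgroups is represented by the pullback of two immersions of graphs. This gives a transparent proof of Howson's theorem \cite{how54} that two finitely generated subgroups have a finitely generated intersection. Ivanov \cite{iva99} carried the method over to free products. For general graphs of groups, Bass--Serre theory suggests what the pullback of two \emph{immersions} should be: they determine two subtrees of one tree, which can be intersected. For arbitrary morphisms this breaks down, because a fibre product of trees need not be a tree. Already over a single edge $e$, the segments reading $ee\inv$ and $e\inv e$ have a circuit of length four as their fibre product.

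\medskip

The general case was settled by Delgado, Linton, Lopez de Gamiz Zearra, Roy and Weil \cite{dllrw}. They defined a category $\GrGp^*$ of connected pointed graphs of groups, constructed an explicit \emph{$\AA$-product} of two morphisms into $\AA$, and proved that its base component is the pullback. They apply this to subgroup intersections in \cite{dllrw_fgip}, and Tang \cite{tan26} has since compared their setting with a categorical form of Bass--Serre theory. Their proof is the only one we know of. It describes equivalence of morphisms by means of $\AA$-paths, develops a calculus of parameters, centralisers and twist sets \cite[Section~2]{dllrw}, and then constructs and compares all lifts to the $\AA$-product \cite[Section~3.2]{dllrw}.

\medskip

Our purpose is to prove the same theorem, for the same explicit product, straight from the definitions. The proof rests on three observations.
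\begin{itemize}
\item A pair of morphisms to $\BB$ and $\CC$ is a single map to a graph of groups $\PP$ with groups $B_v\times C_w$. These groups act on the sets $A_u$, and the $\AA$-product consists of the orbits and stabilisers.
\item An equivalence between the two composites to $\AA$ is a compatible family of fixed points for these actions, which we call a \emph{section}. After a conjugation which moves the section to the orbit representatives, the map to $\PP$ factors through the $\AA$-product on the nose.
\item Over a connected graph, a section is determined by one value. This forces any pointed equivalence between the projections of two lifts to lie in the stabilisers, where it is an equivalence between the lifts themselves.
\end{itemize}

Several ingredients come from earlier work. Besides the statement and the product, we take from \cite{dllrw} the formula for a lift on underlying graphs (their Proposition~3.9) and the propagation of parameters along edges (their Lemma~2.15). Passing to orbits and stabilisers imitates the quotient construction of \cite{ser80,bas93}. Over a single vertex, our action is the standard description of a homotopy pullback of groupoids as a category of elements, recalled for instance in \cite[Section~2]{km26}. It is natural here because morphisms of graphs of groups are pseudonatural transformations, as explained by Lyman \cite{lym20}. What we add is the reduction of the whole universal property to two short statements about sections. None of the results just cited is used in the proofs.

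\medskip

Sections~\ref{sec: gog} and~\ref{sec: categories} recall the definitions of graphs of groups, of their morphisms, and of the categories $\GrGp$ and $\GrGp^*$. The proof itself occupies Sections~\ref{sec: sections} to~\ref{sec: pointed}, which end with the main theorem of \cite{dllrw} (also Theorem~A there).

\begin{maintheorem}[Theorem~\ref{thm: pullback}]\label{thm A}
Any two morphisms $(\BB,v_0)\to(\AA,u_0)$ and $(\CC,w_0)\to(\AA,u_0)$ of connected pointed graphs of groups have a pullback in $\GrGp^*$. It is given by their pointed $\AA$-product and its two projections.
\end{maintheorem}

No finiteness, coreness or immersion hypothesis is made. Section~\ref{sec: unpointed}, which is not needed for Theorem~\ref{thm A}, shows that the same argument describes all lifts in the unpointed category. The results of \cite{dllrw} on cores, coverings and acylindricity are not discussed here.

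\section{Graphs of groups and maps between them}\label{sec: gog}

We use the definitions of \cite[Section~1]{dllrw}, in a notation that treats vertices and edges together.

A \emph{graph} $\gr A$ has a set of vertices, a set of edges, a fixpoint-free involution $e\mapsto e\inv$ on the edges, and an origin map $o$ from edges to vertices. The target of $e$ is $o(e\inv)$. Graph morphisms send vertices to vertices and edges to edges, and commute with $o$ and with inversion. A \emph{cell} is a vertex or an edge.

\paragraph{Notational convention}
Every family indexed by \emph{cells}, whether of groups, homomorphisms or elements, is required to take the same value at $e$ and $e\inv$. When choosing such a family, we make one choice for each pair $\{e,e\inv\}$. Families indexed by \emph{edges} alone are not subject to this requirement.

\medskip

A \emph{graph of groups} $\AA$ is a graph $\gr A$ with a group $A_z$ for each cell $z$ and a monomorphism $\alpha_e\colon A_e\to A_{o(e)}$ for each edge $e$. Likewise $\BB$ has underlying graph $\gr B$ and groups $B_z$, and so on.

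\begin{defn}\label{def: map}
A \emph{map} $\mu\colon\BB\to\AA$ is given by a graph morphism $\mu\colon\gr B\to\gr A$, a homomorphism $\mu_z\colon B_z\to A_{\mu(z)}$ for each cell $z$, and a \emph{twisting element} $\mu\tw f\in A_{\mu(o(f))}$ for each edge $f$, such that
\begin{equation}\label{eq: map}
\mu(\alpha_f(b))\ \mu\tw f=\mu\tw f\ \alpha_{\mu(f)}(\mu(b))\qquad(b\in B_f).
\end{equation}
Here and below, we drop the subscript of $\mu_z$ when the argument determines it. A \emph{morphism} is a map for which every $\mu_z$ is injective. If base vertices are given, $\mu$ is \emph{pointed} when it preserves them.
\end{defn}

\begin{rem}
These are the morphisms of \cite[Definition~1.5]{dllrw}, where $\alpha_{e\inv}$, $\mu\tw f$ and $\mu\tw{f\inv}$ are called $\omega_e$, $f_\alpha$ and $f_\omega$. The condition imposed there at the target of $f$ is \eqref{eq: map} for the edge $f\inv$.
\end{rem}

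The composite of $\nu\colon\CC\to\BB$ and $\mu\colon\BB\to\AA$ is the usual one on graphs and groups, with twisting elements
\begin{equation}\label{eq: composite}
(\mu\circ\nu)\tw g=\mu(\nu\tw g)\ \mu\tw{\nu(g)}.
\end{equation}
Applying \eqref{eq: map} for $\nu$ and then for $\mu$ shows that this is a map. Composition is associative, and the identity maps have trivial twisting elements.

\section{Conjugation of maps and the two categories}\label{sec: categories}

The arrows of our categories are classes of morphisms under the following operation.

\begin{defn}\label{def: conjugate}
A \emph{tuple} for a map $\mu\colon\BB\to\AA$ is a family $\bfa=(a_z)$ indexed by the cells of $\gr B$, with $a_z\in A_{\mu(z)}$. The \emph{conjugate} $\mu^\bfa$ has the same graph morphism as $\mu$, and
\begin{equation}\label{eq: conjugate}
\mu^\bfa_z(b)=a_z\inv\,\mu_z(b)\,a_z,\qquad
\mu^\bfa\tw f=a_{o(f)}\inv\ \mu\tw f\ \alpha_{\mu(f)}(a_f).
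\end{equation}
We write $\mu\approx\mu'$ if $\mu'=\mu^\bfa$ for some tuple $\bfa$. For pointed maps with source $(\BB,v_0)$, we write $\mu\sim\mu'$ if this holds with $a_{v_0}=1$.
\end{defn}

These are the relations of \cite[Definition~2.1]{dllrw}, where the entries of $\bfa$ are called parameters. Compare the auxiliary moves of \cite{kwm05} and the homotopies of \cite[Chapter~III.$\mathcal C$]{bh99}. We multiply and invert tuples entry by entry.

\begin{lem}\label{lem: conjugate}
Let $\mu\colon\BB\to\AA$ and $\nu\colon\CC\to\BB$ be maps, let $\bfa,\bfa'$ be tuples for $\mu$, and let $\bfb$ be a tuple for $\nu$. Put $\mu(\bfb)=(\mu(b_z))_z$ and $\bfa\circ\nu=(a_{\nu(z)})_z$. Then $\mu^\bfa$ is a map, and
\[
(\mu^\bfa)^{\bfa'}=\mu^{\bfa\bfa'},\qquad
\mu\circ\nu^\bfb=(\mu\circ\nu)^{\mu(\bfb)},\qquad
\mu^\bfa\circ\nu=(\mu\circ\nu)^{\bfa\circ\nu}.
\]
\end{lem}

\begin{proof}
Let $f$ be an edge of $\gr B$ with origin $v$ and image $e$. For $b\in B_f$, Equation~\eqref{eq: map} gives
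\[
\mu^\bfa(\alpha_f(b))\,\mu^\bfa\tw f=a_v\inv\,\mu\tw f\,\alpha_e(\mu(b)\,a_f)=\mu^\bfa\tw f\,\alpha_e(\mu^\bfa(b)),
\]
so $\mu^\bfa$ is a map. The first identity is immediate, and so are the other two on graphs and groups. If $f=\nu(g)$ and $w=o(g)$, their twisting elements are
\begin{align*}
(\mu\circ\nu^\bfb)\tw g&=\mu\big(b_w\inv\,\nu\tw g\,\alpha_f(b_g)\big)\,\mu\tw f=\mu(b_w)\inv\,(\mu\circ\nu)\tw g\ \alpha_e(\mu(b_g)),\\
(\mu^\bfa\circ\nu)\tw g&=a_v\inv\,\mu(\nu\tw g)\,a_v\ a_v\inv\,\mu\tw f\,\alpha_e(a_f)=a_v\inv\,(\mu\circ\nu)\tw g\ \alpha_e(a_f).\qedhere
\end{align*}
\end{proof}

Hence $\approx$ and $\sim$ are equivalence relations compatible with composition. Graphs of groups and $\approx$-classes of morphisms form the category $\GrGp$. Connected pointed graphs of groups and $\sim$-classes of pointed morphisms form the category $\GrGp^*$.

\section{Orbits, lifts, and pullbacks}\label{sec: pullbacks}

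Throughout this section we fix morphisms $\mu^B\colon\BB\to\AA$ and $\mu^C\colon\CC\to\AA$. We first express commutative squares over them in terms of a family of group actions (Section~\ref{sec: sections}). We then build the $\AA$-product from the orbits (Section~\ref{sec: product}) and prove its universal property (Sections~\ref{sec: lifts} and~\ref{sec: pointed}).

\subsection{Pairs of maps and their sections}\label{sec: sections}

Let $\gr P=\gr B\times_{\gr A}\gr C$ be the pullback of the underlying graphs. Its cells are the pairs $z=(z',z'')$ of cells of $\gr B$ and $\gr C$ with the same image $[z]$ in $\gr A$. We make it into a graph of groups $\PP$ by setting
\[
P_z=B_{z'}\times C_{z''},\qquad \alpha_{(f,g)}=\alpha_f\times\alpha_g.
\]
A map $\tau\colon\XX\to\PP$ is then the same thing as a pair of maps $\tau^B\colon\XX\to\BB$ and $\tau^C\colon\XX\to\CC$ such that $\mu^B\circ\tau^B$ and $\mu^C\circ\tau^C$ agree on the graph $\gr X$. We write $\tau=(\tau^B,\tau^C)$. A tuple for $\tau$ is a pair of tuples for $\tau^B$ and $\tau^C$, and both conjugation and precomposition are computed in each coordinate. In particular, two maps to $\PP$ are $\approx$- or $\sim$-equivalent exactly when both of their coordinates are.

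For each cell $z$ of $\gr P$, the group $P_z$ acts on the set $\Omega_z=A_{[z]}$ by
\[
(b,c)\cdot a=\mu^B(b)\ a\ \mu^C(c)\inv.
\]
For each edge $k=(f,g)$ of $\gr P$, define $\partial_k\colon\Omega_k\to\Omega_{o(k)}$ by
\[
\partial_k(a)=\mu^B\tw f\ \alpha_{[k]}(a)\ \mu^C\tw g\inv.
\]
The function $\partial_k$ is injective, because $\alpha_{[k]}$ is. By \eqref{eq: map} for $\mu^B$ and for $\mu^C$, it is also equivariant:
\begin{equation}\label{eq: equivariant}
\partial_k(p\cdot a)=\alpha_k(p)\cdot\partial_k(a)\qquad(p\in P_k,\ a\in\Omega_k).
\end{equation}

\begin{defn}\label{def: section}
A \emph{section} along a map $\tau\colon\XX\to\PP$ is a family $\bfa=(a_y)$ indexed by the cells of $\gr X$, with $a_y\in\Omega_{\tau(y)}$, such that
\begin{enumerate}[(S1)]
\item the group $\tau(X_y)$ fixes $a_y$, for every cell $y$;
\item $a_{o(j)}=\tau\tw j\cdot\partial_{\tau(j)}(a_j)$, for every edge $j$.
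\end{enumerate}
\end{defn}

Sections are precisely the witnesses that a square commutes.

\begin{lem}\label{lem: dictionary}
A family $\bfa$ is a section along $\tau=(\tau^B,\tau^C)$ if and only if $(\mu^B\circ\tau^B)^\bfa=\mu^C\circ\tau^C$.
\end{lem}

\begin{proof}
Put $\varphi=\mu^B\circ\tau^B$ and $\psi=\mu^C\circ\tau^C$. Condition (S1) reads $\varphi(\xi)\,a_y\,\psi(\xi)\inv=a_y$ for all $\xi\in X_y$. By \eqref{eq: composite}, Condition (S2) reads $a_{o(j)}=\varphi\tw j\,\alpha_{\varphi(j)}(a_j)\,\psi\tw j\inv$. These are the two equations \eqref{eq: conjugate} expressing that $\psi=\varphi^\bfa$.
\end{proof}

\begin{lem}\label{lem: sections}
Let $\bfa$ be a section along $\tau\colon\XX\to\PP$.
\begin{enumerate}[(1)]
\item\label{item: move} For every tuple $\bfp$ for $\tau$, the family $\bfp\inv\cdot\bfa=(p_y\inv\cdot a_y)_y$ is a section along $\tau^\bfp$.
\item\label{item: restrict} For every map $\sigma$ with target $\XX$, the family $\bfa\circ\sigma$ is a section along $\tau\circ\sigma$.
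\item\label{item: rigid} If $\gr X$ is connected, any section along $\tau$ which agrees with $\bfa$ at one vertex is equal to $\bfa$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{item: move} The group $p_y\inv\,\tau(X_y)\,p_y$ fixes $p_y\inv\cdot a_y$. By \eqref{eq: conjugate} and \eqref{eq: equivariant},
\[
\tau^\bfp\tw j\cdot\partial_{\tau(j)}(p_j\inv\cdot a_j)=p_{o(j)}\inv\,\tau\tw j\cdot\partial_{\tau(j)}(a_j)=p_{o(j)}\inv\cdot a_{o(j)}.
\]

\eqref{item: restrict} Precompose the equality of Lemma~\ref{lem: dictionary} with $\sigma$, and use the last identity of Lemma~\ref{lem: conjugate}.

\eqref{item: rigid} The function $a\mapsto\tau\tw j\cdot\partial_{\tau(j)}(a)$ is injective. So, by (S2), two sections agree at an edge $j$ if and only if they agree at $o(j)$. Since a section takes the same value at $j$ and $j\inv$, agreement at $o(j)$ implies agreement at $j$ and at $o(j\inv)$, and it spreads to all of $\gr X$.
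\end{proof}

\subsection{The $\AA$-product as a graph of orbits}\label{sec: product}

\begin{defn}\label{def: product}
Let $\gr D$ be the graph whose vertices (resp.\ edges) are the pairs $(z,O)$, where $z$ is a vertex (resp.\ an edge) of $\gr P$ and $O$ is a $P_z$-orbit in $\Omega_z$. The inverse of an edge $(k,O)$ is $(k\inv,O)$. Its origin is $(o(k),O')$, where $O'$ is the orbit containing $\partial_k(O)$, which exists by \eqref{eq: equivariant}.

Choose a representative $d_x\in O$ for each cell $x=(z,O)$. Then choose, for each edge $h=(k,O)$, an element $r_h\in P_{o(k)}$ such that
\begin{equation}\label{eq: r}
d_{o(h)}=r_h\cdot\partial_k(d_h).
\end{equation}
The \emph{$\AA$-product} of $\mu^B$ and $\mu^C$ is the graph of groups $\DD$ on $\gr D$ with
\[
D_x=\operatorname{Stab}_{P_z}(d_x),\qquad \alpha_h(p)=r_h\,\alpha_k(p)\,r_h\inv.
\]
The map $\rho=(\rho^B,\rho^C)\colon\DD\to\PP$ sends $(z,O)$ to $z$, is the inclusion on each group, and has twisting elements $\rho\tw h=r_h$.

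Suppose that $\mu^B$ and $\mu^C$ are pointed, with sources $(\BB,v_0)$ and $(\CC,w_0)$. We then let $x_0$ be the vertex given by $(v_0,w_0)$ and the orbit of $1$, and we always choose $d_{x_0}=1$. The \emph{pointed $\AA$-product} is the connected component $(\DD_0,x_0)$ of this vertex.
\end{defn}

By \eqref{eq: equivariant} and \eqref{eq: r}, $\alpha_h$ does embed $D_h$ in $D_{o(h)}$, and the formula defining it is Equation~\eqref{eq: map} for $\rho$. If $(b,c)\in D_x$, then $\mu^B(b)$ and $\mu^C(c)$ are conjugate, so $b=1$ if and only if $c=1$. Thus $\rho^B$ and $\rho^C$ are morphisms. Finally, the definition of $D_x$ and Equation~\eqref{eq: r} say that
\begin{equation}\label{eq: d}
\bfd=(d_x)_x\ \text{ is a section along }\rho.
\end{equation}

\begin{rem}
This is exactly the construction of \cite[Definitions~3.1 and~3.4]{dllrw}, with the same freedom of choice. Over a vertex $(v,w)$, the orbits are the double cosets $\mu^B(B_v)\,a\,\mu^C(C_w)$, and
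\[
D_x=\{(b,c)\in B_v\times C_w\mid d_x\inv\,\mu^B(b)\,d_x=\mu^C(c)\}.
\]
The same holds over edges. In the notation used there, $r_h=(b_h,c_h)$, Equation~\eqref{eq: r} becomes $d_{o(h)}=\mu^B(b_h)\,f_\alpha\,\alpha_e(d_h)\,g_\alpha\inv\,\mu^C(c_h)\inv$, and $\alpha_h(b,c)=(b_h\,\alpha_f(b)\,b_h\inv,\ c_h\,\alpha_g(c)\,c_h\inv)$. The projections $\rho^B$ and $\rho^C$ have twisting elements $b_h$ and $c_h$.
\end{rem}

\subsection{Lifting maps and equivalences}\label{sec: lifts}

The first part of the next proposition will give the existence of lifts, and the second their uniqueness.

\begin{prop}\label{prop: lift}
Let $\XX$ be a graph of groups.
\begin{enumerate}[(1)]
\item\label{item: exists} Let $\bfa$ be a section along a morphism $\tau\colon\XX\to\PP$. For each cell $y$, let $\sigma(y)$ be the cell of $\gr D$ given by $\tau(y)$ and the orbit of $a_y$, and choose $p_y\in P_{\tau(y)}$ with $a_y=p_y\cdot d_{\sigma(y)}$. Then $\sigma$ underlies a morphism $\sigma\colon\XX\to\DD$ such that $\rho\circ\sigma=\tau^\bfp$.
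\item\label{item: unique} Let $\sigma,\sigma'\colon\XX\to\DD$ be morphisms. Let $\bfp$ be a tuple such that $\rho\circ\sigma'=(\rho\circ\sigma)^\bfp$ and $\bfd\circ\sigma'=\bfp\inv\cdot(\bfd\circ\sigma)$. Then $\bfp$ is a tuple for $\sigma$, and $\sigma'=\sigma^\bfp$.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{item: exists} The assignment $\sigma$ commutes with inversion. It commutes with $o$ because, by (S2), $a_{o(j)}$ lies in the orbit of $\partial_{\tau(j)}(a_j)$. By Lemma~\ref{lem: sections}\,\eqref{item: move}, we may replace $(\tau,\bfa)$ with $(\tau^\bfp,\bfp\inv\cdot\bfa)$. So assume that $a_y=d_{\sigma(y)}$ for all $y$; we must achieve $\rho\circ\sigma=\tau$.

By (S1), $\tau_y$ takes its values in $D_{\sigma(y)}$, and we set $\sigma_y=\tau_y$. Let $j$ be an edge, $h=\sigma(j)$ and $k=\tau(j)$. By (S2) and \eqref{eq: r}, both $\tau\tw j$ and $r_h$ carry $\partial_k(d_h)$ to $d_{o(h)}$. We may therefore set
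\[
\sigma\tw j=\tau\tw j\,r_h\inv\in D_{o(h)}.
\]
For $\xi\in X_j$, Equation~\eqref{eq: map} for $\tau$ gives
\[
\sigma(\alpha_j(\xi))\,\sigma\tw j=\tau\tw j\,\alpha_k(\tau(\xi))\,r_h\inv=\sigma\tw j\,\alpha_h(\sigma(\xi)).
\]
Hence $\sigma$ is a morphism, and $\rho\circ\sigma=\tau$ by \eqref{eq: composite}.

\eqref{item: unique} The cells $\sigma(y)$ and $\sigma'(y)$ lie over the same cell of $\gr P$, and $d_{\sigma'(y)}=p_y\inv\cdot d_{\sigma(y)}$. They are therefore the same orbit: $\sigma(y)=\sigma'(y)$. The same equation now says that $p_y\in D_{\sigma(y)}$. So $\bfp$ is a tuple for $\sigma$, and Lemma~\ref{lem: conjugate} gives
\[
\rho\circ\sigma^\bfp=(\rho\circ\sigma)^\bfp=\rho\circ\sigma'.
\]
As $\rho$ is an inclusion on each group, this means that $\sigma^\bfp_y=\sigma'_y$ for all cells $y$, and that $\sigma^\bfp\tw j\,r_{\sigma(j)}=\sigma'\tw j\,r_{\sigma(j)}$ for all edges $j$. Thus $\sigma^\bfp=\sigma'$.
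\end{proof}

\subsection{Pullbacks in the pointed category}\label{sec: pointed}

\begin{thm}\label{thm: pullback}
Let $\mu^B\colon(\BB,v_0)\to(\AA,u_0)$ and $\mu^C\colon(\CC,w_0)\to(\AA,u_0)$ be morphisms of connected pointed graphs of groups. For any choices in Definition~\ref{def: product}, the pointed $\AA$-product $(\DD_0,x_0)$, with the restrictions of $\rho^B$ and $\rho^C$, is a pullback of $\mu^B$ and $\mu^C$ in $\GrGp^*$.
\end{thm}

\begin{proof}
Since $d_{x_0}=1$, Statement~\eqref{eq: d} and Lemma~\ref{lem: dictionary} show that $\mu^B\circ\rho^B\sim\mu^C\circ\rho^C$ on $\DD_0$.

Let $(\XX,y_0)$ be a connected pointed graph of groups, with pointed morphisms $\tau^B$ to $\BB$ and $\tau^C$ to $\CC$ such that $\mu^B\circ\tau^B\sim\mu^C\circ\tau^C$. They form a morphism $\tau=(\tau^B,\tau^C)\colon\XX\to\PP$. We must show that there is a pointed morphism $\sigma\colon(\XX,y_0)\to(\DD_0,x_0)$ with $\rho\circ\sigma\sim\tau$, and that it is unique up to $\sim$.

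\emph{Existence.} By Lemma~\ref{lem: dictionary}, there is a section $\bfa$ along $\tau$ with $a_{y_0}=1$. In Proposition~\ref{prop: lift}\,\eqref{item: exists} we then have $\sigma(y_0)=x_0$, and we can choose $p_{y_0}=1$. The resulting morphism satisfies $\rho\circ\sigma=\tau^\bfp\sim\tau$. Its image lies in $\DD_0$ because $\gr X$ is connected.

\emph{Uniqueness.} If $\sigma$ and $\sigma'$ are two such morphisms, then $\rho\circ\sigma'=(\rho\circ\sigma)^\bfp$ for a tuple $\bfp$ with $p_{y_0}=1$. By \eqref{eq: d} and Lemma~\ref{lem: sections}\,\eqref{item: move} and \eqref{item: restrict}, both $\bfd\circ\sigma'$ and $\bfp\inv\cdot(\bfd\circ\sigma)$ are sections along $\rho\circ\sigma'$. Both take the value $1$ at $y_0$, so they are equal by Lemma~\ref{lem: sections}\,\eqref{item: rigid}. Proposition~\ref{prop: lift}\,\eqref{item: unique} now gives $\sigma'=\sigma^\bfp\sim\sigma$.
\end{proof}

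\begin{rem}
Pullbacks are unique up to isomorphism. So the pointed $\AA$-product, with its projections, depends up to isomorphism in $\GrGp^*$ only on the $\sim$-classes of $\mu^B$ and $\mu^C$, and not on the elements $d_x$ and $r_h$. This recovers the pointed case of \cite[Lemmas~3.5 and~3.6]{dllrw} with no further computation.
\end{rem}

\subsection{Lifts in the unpointed category}\label{sec: unpointed}

The basepoint served only to single out one section. Without it, each section yields a lift, and we obtain a counterpart of the classification in \cite[Theorem~3.13]{dllrw}.

Let $\tau\colon\XX\to\PP$ be a morphism. A \emph{lift} of $\tau$ is a morphism $\sigma\colon\XX\to\DD$ with $\rho\circ\sigma\approx\tau$. The tuples $\bfp$ with $\tau^\bfp=\tau$ form a group $Z(\tau)$, which acts on the sections along $\tau$ by Lemma~\ref{lem: sections}\,\eqref{item: move}.

\begin{prop}\label{prop: unpointed}
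The $\approx$-classes of lifts of $\tau$ are in bijection with the $Z(\tau)$-orbits of sections along $\tau$.
\end{prop}

\begin{proof}
Given a lift $\sigma$, choose $\bfp$ with $\rho\circ\sigma=\tau^\bfp$. Then $\bfp\cdot(\bfd\circ\sigma)$ is a section along $\tau$, by Lemma~\ref{lem: sections}. The possible choices of $\bfp$ form a coset $Z(\tau)\,\bfp$, so the sections obtained from $\sigma$ form one orbit. If $\bfq$ is a tuple for $\sigma$, then $\rho\circ\sigma^\bfq=\tau^{\bfp\bfq}$ and $\bfq$ fixes $\bfd\circ\sigma$. Hence this orbit depends only on the $\approx$-class of $\sigma$.

Every orbit arises in this way, by Proposition~\ref{prop: lift}\,\eqref{item: exists}. If $\sigma$ and $\sigma'$ give the same orbit, we can choose their tuples $\bfp$ and $\bfp'$ so that $\bfp\cdot(\bfd\circ\sigma)=\bfp'\cdot(\bfd\circ\sigma')$. Proposition~\ref{prop: lift}\,\eqref{item: unique}, applied to $\bfp\inv\bfp'$, then shows that $\sigma\approx\sigma'$.
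\end{proof}

\begin{exm}
Let $\AA$ be a single vertex with a non-trivial group $G$, and let each of $\BB$, $\CC$ and $\XX$ be a single vertex with trivial group. There is just one morphism $\tau\colon\XX\to\PP$. Its sections are the elements of $G$, and $Z(\tau)$ is trivial. Accordingly, $\DD$ has one isolated vertex for each element of $G$, and each vertex gives a different lift. So the whole $\AA$-product need not be a pullback in $\GrGp$. The pointed lift is the one corresponding to $1\in G$.
\end{exm}

\end{document}
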